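\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\length}{length}
\newcommand{\gitq}{/\hspace{-0.25pc}/}
\def\bP{\mathbf{P}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\bS{\mathbb{S}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}

\begin{document}

\title[GIT stability of all Hilbert points]{GIT stability of all Hilbert points of smooth complete intersections of type $(d,\dots,d)$}
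\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $c\le n$ forms of degree $d$ in $n$ variables that cut out a smooth subscheme of codimension $c$ in $\bP^{n-1}$, empty if $c=n$. We prove that every non-trivial Hilbert point of their ideal is semistable, and is polystable or stable exactly when the span of the forms is. For $c<n$ this gives stability in every degree $m\ge d$, quadric hypersurfaces excepted. For $c=n$ it extends the theorems of Fedorchuk and of Fedorchuk and Isaev from the associated form to all Hilbert points. We also prove that for a complete intersection of type $(d,\dots,d)$ with arbitrary singularities, Chow (semi)stability implies (semi)stability of every Hilbert point of degree $m\geq d$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We prove two theorems about ideals of $S=\CC[x_1,\dots,x_n]$ generated in a single degree. Fix $n\ge2$, $d\ge 2$ and $1\le c\le n$. Call $W\in\Grass(c,S_d)$ \emph{smooth} if its base scheme $X\subset\bP^{n-1}$ is smooth of codimension $c$. For $c=n$ this means that $X$ is empty. The $m^{th}$ Hilbert point $H_m(W)$ is the degree $m$ part of the ideal $(W)$. It is \emph{non-trivial} when $m\ge d$ and, in the case $c=n$, also $m\le n(d-1)$.

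\begin{theorem}\label{T:main}
Let $W\in\Grass(c,S_d)$ be smooth. Then every non-trivial Hilbert point $H_m(W)$ is $\SL(n)$-semistable. It is polystable (resp., stable) if and only if $W$ is polystable (resp., stable). If $c<n$ and $(c,d)\ne(1,2)$, then $H_m(W)$ is stable for every $m\ge d$.
\end{theorem}

The case $c=n$, $m=n(d-1)$ is the semistability of the associated form \cite[Theorem 1.2]{fedorchuk}, together with its refinement to polystability in \cite{FI}. Theorem \ref{T:main} removes the restrictions on both $c$ and $m$. It implies that each $H_m$ induces a locally closed immersion of GIT quotients (Proposition \ref{P:immersion}). It also settles the stability of all Hilbert points of the Milnor algebra of a smooth form (Corollary \ref{C:milnor}).

The second theorem needs no assumption on singularities.

\begin{theorem}\label{T:chow}
Let $c<n$ and let $W\in\Grass(c,S_d)$ be spanned by a regular sequence. If the Chow point of $X$ is semistable (resp., stable), then so is $H_m(W)$ for every $m\ge d$.
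\end{theorem}

For a general subscheme, Chow stability gives Hilbert stability only for $m\gg0$, and Chow semistability need not give Hilbert semistability at all. In the other direction, semistability of the Hilbert points for $m\gg 0$ always implies Chow semistability; see \cite{mumford}. Hence a complete intersection of type $(d,\dots,d)$ is Chow semistable if and only if all of its Hilbert points are semistable.

\subsubsection*{Notation}
The ground field is $\CC$. We put $V=S_1$ and $e=d-1$, and we abbreviate one-parameter subgroup to $1$-PS. We write $R=\CC[[t]]$ and $K=\CC((t))$, with valuation $v$. If $\lambda$ is a $1$-PS of $\SL(V)$ and $u\neq 0$ is a vector in a representation, then $w_\lambda(u)$ is the least $\lambda$-weight occurring in $u$, that is, the valuation of $\lambda(t)u$. For a subspace we use its Pl\"ucker vector.

By the Hilbert--Mumford criterion \cite{GIT,kempf}, $u$ is semistable if and only if $w_\lambda(u)\le0$ for all $\lambda$, and stable if and only if $w_\lambda(u)<0$ for all non-trivial $\lambda$. A semistable $u$ is polystable if and only if $\lim_{t\to0}\lambda(t)u$ lies in the orbit of $u$ whenever $w_\lambda(u)=0$.

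\subsection{Hilbert points of complete intersections}
Let $g=(g_1,\dots,g_c)$ be a regular sequence in $S_d$, spanning $W$ and generating the ideal $I$. Define $\kappa_m$ by
\[
\sum_m\kappa_mt^m=\frac{t^d(1-t^d)^{c-1}}{(1-t)^n}.
\]
Then $\kappa_d=1$ and $\kappa_m>0$ for $m\ge d$. The Koszul complex resolves $I_m$ by the spaces $\wedge^jW\otimes S_{m-jd}$, $j\geq 1$, and so gives an $\SL(V)$-equivariant identification $\det I_m\simeq(\det W)^{\otimes\kappa_m}$. We obtain a Pl\"ucker vector $h_m(g)$ for $H_m(W)=I_m$. The map $h_m$ is regular, nowhere zero and $\SL(V)$-equivariant on the space of regular sequences, and
\[
h_m(g\alpha)=(\det\alpha)^{\kappa_m}h_m(g)\qquad\text{for }\alpha\in\GL(c).
\]

\subsection{Discriminants and Chow forms}\label{S:disc}
For $c\le j\le n$, let $\Delta_j(g)$ be the discriminant of the forms $g_l(x_1,\dots,x_j,0,\dots,0)$. It is non-zero exactly when these forms define a smooth subscheme of codimension $c$ in $\bP^{j-1}$. Thus $\Delta_c$ is a resultant, and $W$ is smooth if and only if $\Delta_n(g)\ne0$.

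We use the following facts from \cite[Th\'eor\`eme 1.3 and \S1.2]{benoist-deg}. The polynomial $\Delta_j$ is irreducible. It transforms by $\det^{\delta_j}$ under $\GL(c)$, and by $\det^{\omega_j}$ under linear substitutions in $x_1,\dots,x_j$, where
\begin{equation}\label{E:degrees}
\delta_j=\binom jc d^{c-1}e^{j-c},\qquad \omega_j=\binom{j-1}{c-1}d^ce^{j-c}.
\end{equation}
These numbers satisfy $j\omega_j=cd\,\delta_j$, and $\delta_j-\omega_j/d=e\,\delta_{j-1}$ for $j>c$.

The Chow form $\Ch(g)$ of $X$ can be regarded as the function $\gamma\mapsto\Delta_c(\gamma g)$ on $\SL(V)$. Therefore $w_\lambda(\Ch(g))=v(\Delta_c(\gamma\lambda(t)g))$ for a general $\gamma\in\SL(V)$. When $c=n$, this number is $0$.

\subsection{Comparison of the weights}
For a fixed $\lambda$, we normalize the weights as follows:
\[
\theta_m=\frac{w_\lambda(I_m)}{\kappa_m}\quad(m\ge d),\qquad \theta_\infty=\frac{w_\lambda(\Ch(g))}{\delta_c}.
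\]
In particular, $\theta_d=w_\lambda(W)$. Both theorems come from the next statement.

\begin{theorem}\label{T:weights}
Let $W$ be spanned by a regular sequence and let $\lambda$ be a $1$-PS of $\SL(V)$.
\begin{enumerate}
\item We have $\theta_m\le\theta_\infty$ for all $m\ge d$.
\item If $c<n$ and $W$ is smooth, then $\theta_\infty\le\dfrac{2}{\delta_n+2}\,\theta_d$.
\item If $c=n$ and $\theta_m=0$ for some $m$ with $d\le m\le ne$, then $\theta_d=0$.
\end{enumerate}
\end{theorem}

The three parts are proved in Sections \ref{S:chow}, \ref{S:smooth} and \ref{S:artin}.

\subsection{Earlier work}
Fedorchuk \cite{fedorchuk}, answering questions of Alper and Isaev \cite{AI}, treated two Hilbert points of a Milnor algebra: the gradient point ($m=d$) and the associated form ($m=ne$). He asked in \cite[\S1.2]{fedorchuk} whether the intermediate Hilbert points of an Artinian complete intersection are semistable. For $c=n$ and $m=ne$, Fedorchuk and Isaev proved that polystability is preserved and that the induced morphism of quotients is an immersion \cite{FI,FI2}.

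For $c<n$, smooth hypersurfaces of degree at least $3$ are stable by \cite[Proposition 4.2]{GIT}. Benoist extended this argument to the point $W$ itself \cite[\S1.3]{benoist-qp}, and he points out in \cite[\S4.2]{benoist-qp} how few cases of Hilbert stability of smooth complete intersections were known. The case $m=d$ of Theorem \ref{T:chow} is \cite[Proposition 5.9]{HZ}.

Several of our tools are borrowed. The representation $\Sigma$ in Section \ref{S:chow} is the space of sections of the homogeneous Ulrich bundle on a Veronese variety from \cite{ESW}. The graded representation $E$ underlies one of the pure modules of \cite{EFW}. Lemma \ref{L:green} is a weak form of Green's hyperplane restriction theorem \cite{green}. The matrix roots of forms in Section \ref{S:artin} are classical; see \cite{HUB}. The idea of using commuting linear forms with non-commutative coefficients to compare a complete intersection with a monomial one appears in the work \cite{EGH} on the Eisenbud--Green--Harris conjecture. We use no result of that work.

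\begin{remark}\label{R:sharp}
In Theorem \ref{T:main}, smoothness cannot be weakened to semistability of $W$, even for $m=d+1$. The quintic $F=x^5+x^2y^3$ is stable, so its gradient point is semistable by \cite[Theorem 1.1]{fedorchuk}. Its Jacobian ideal has the generic dimension $4$ in degree $5$, with basis
\[
x^5,\quad x^3y^2,\quad x^2y^3,\quad 2xy^4+5x^4y.
\]
If $x$ and $y$ have weights $1$ and $-1$, this space has $w_\lambda=5+1-1-3>0$. So $H_m$ does not preserve semistability on its whole domain of definition, which answers the other half of the question in \cite[\S1.2]{fedorchuk} in the negative.

The degrees must also be equal. The Artinian ideal $(x^2,y^3)$ has the unstable inverse system dual to $xy^2$, and a smooth curve of type $(2,3)$ on a quadric cone has an unstable second Hilbert point. We do not determine which Hilbert points are semistable when the degrees differ.
\end{remark}

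\section{GIT quotient of the Hilbert morphism}\label{S:applications}

Here we assume Theorem \ref{T:weights} and derive its consequences. Theorem \ref{T:chow} is immediate from Part (1).

We begin with a normalization. Let $g$ be a basis of a smooth $W$, and let $\lambda$ be a $1$-PS. Choose $\alpha\in\GL(c,K)$ so that the forms $g(t):=(\lambda(t)g)\alpha$ have coefficients in $R$ and are linearly independent modulo $t$. Then $v(\det\alpha)=-\theta_d$, and $g(0)$ spans $W_0:=\lim_{t\to 0}\lambda(t)W$. Since $\Delta_n$ is $\SL(V)$-invariant,
\begin{equation}\label{E:normalized}
v\bigl(\Delta_n(g(t))\bigr)=-\delta_n\theta_d,\qquad v\bigl(\Delta_c(\gamma g(t))\bigr)=\delta_c(\theta_\infty-\theta_d)\quad\text{for general $\gamma$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}]
By \eqref{E:normalized}, we have $\theta_d\le0$. If $\theta_d=0$, then $W_0$ is smooth, so $h_m$ is regular and non-zero at $g(0)$. In that case $\theta_m=0$ and $\lim_{t\to 0}\lambda(t)H_m(W)=H_m(W_0)$.

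Conversely, Theorem \ref{T:weights} shows that $\theta_m\le0$, with equality only if $\theta_d=0$. For $c<n$ this follows from Parts (1) and (2). For $c=n$ it follows from Parts (1) and (3), because $\theta_\infty=0$. So $H_m(W)$ is semistable, and it is stable exactly when $W$ is.

The algebra $S/I$ has no socle in degrees less than $m$, whence
\begin{equation}\label{E:recover}
W=\{f\in S_d\mid fS_{m-d}\subset I_m\}.
\end{equation}
Thus $H_m$ is injective, and $H_m(W_0)$ lies in the orbit of $H_m(W)$ if and only if $W_0$ lies in the orbit of $W$. This proves the assertion about polystability.

Finally, suppose that $c<n$, that $(c,d)\ne(1,2)$, and that $W$ is not stable. Then some smooth $W_0$ is fixed by a non-trivial $\lambda$. For $c\le n-2$ this is impossible, because $\operatorname{PGL}(n)$ acts properly on the space of smooth complete intersections other than quadrics \cite[Th\'eor\`eme 1.7]{benoist-sep}. For $c=n-1$, the $1$-PS $\lambda$ fixes each of the $d^{n-1}$ base points of $W_0$. By B\'ezout's theorem, an eigenspace of dimension $n_i$ accounts for at most $d^{n_i-1}$ of them. There are at least two eigenspaces, so $\sum_i d^{n_i-1}<d^{n-1}$ unless $n=d=2$, which is the excluded case.
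\end{proof}

Let $\mathcal U\subset\Grass(c,S_d)$ be the affine open set of smooth subspaces.

\begin{prop}\label{P:immersion}
In every non-trivial degree $m$, the morphism $H_m$ induces a locally closed immersion
\[
\mathcal U\gitq\SL(V)\longrightarrow\Grass(\dim I_m,S_m)^{ss}\gitq\SL(V).
\]
\end{prop}

\begin{proof}
Let $\mathcal Z$ be the reduced closure of $H_m(\mathcal U)$. For $J\in\mathcal Z$, the space $\psi(J)=\{f\in S_d\mid fS_{m-d}\subset J\}$ has dimension at least $c$, by semicontinuity. So the locus where $\psi(J)\in\mathcal U$ is open, and $\psi$ is a morphism on it. By \eqref{E:recover} and density, $\psi$ is inverse to $H_m$. Hence $H_m$ identifies $\mathcal U$ with an open subset of $\mathcal Z^{ss}$.

By Theorem \ref{T:main}, orbits closed in $\mathcal U$ remain closed in $\mathcal Z^{ss}$. A fiber of the quotient map that meets $\mathcal U$ therefore has its closed orbit in $\mathcal U$, and so misses the closed invariant set $\mathcal Z^{ss}\setminus\mathcal U$. Thus $\mathcal U\gitq\SL(V)$ is open in $\mathcal Z^{ss}\gitq\SL(V)$, which is closed in the target.
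\end{proof}

\begin{corollary}\label{C:milnor}
Let $F$ be a smooth form of degree $d+1\ge3$. For every $d\le m\le n(d-1)$, the $m^{th}$ Hilbert point of the Milnor algebra of $F$ is polystable. It is stable if and only if $F$ is not, in any coordinates, a non-trivial sum of forms in disjoint sets of variables.
\end{corollary}

\begin{proof}
Since $F$ is stable, the case $m=d$ is \cite[Theorem 1.1]{fedorchuk}. Now apply Theorem \ref{T:main} to the span of the partial derivatives of $F$.
\end{proof}

\section{Hilbert points and the Chow form}\label{S:chow}

We show that a power of the Chow form is a polynomial in the Pl\"ucker coordinates of $I_m$. The reason is that, after tensoring with one fixed representation, all complete intersections of type $(d,\dots,d)$ acquire a common complement.

\subsection{A common complement}
Put $U=\langle x_1,\dots,x_c\rangle$, $Z=\langle x_{c+1},\dots,x_n\rangle$ and $P=\Sym Z$. Let
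\[
\mu=e\cdot(c-1,c-2,\dots,0),\qquad \Sigma=\bS_\mu U,\qquad s=\dim\Sigma,
\]
where $\bS_\mu$ is the Schur functor. By Pieri's rule, $\Sigma\otimes\Sym^mU$ is the multiplicity-free sum of the $\bS_{\mu+a}U$ with $|a|=m$, $a_1\ge0$, and $0\le a_i\le e$ for $i\ge2$. Write
\[
\Sigma\otimes\Sym^mU=E_m\oplus Q_m,
\]
where $E_m$ collects the summands with $a_1\le e$ and $Q_m$ those with $a_1\ge d$. Set $E=\bigoplus_m E_m$.

\begin{prop}\label{P:complement}
Let $A$ be the quotient of $\Sym U$ by a regular sequence of $c$ forms of degree $d$. Then the natural map $E\to\Sigma\otimes A$ is bijective.
\end{prop}

We first explain how this gives the required inequality.

\begin{proof}[Proof of Theorem \ref{T:weights}(1)]
Suppose $\Delta_c(g)\ne0$. Then $B=S/I$ is a free graded $P$-module, and Proposition \ref{P:complement} applies to $A=B/ZB$. By Nakayama's lemma,
\begin{equation}\label{E:free}
E\otimes P\longrightarrow\Sigma\otimes B\quad\text{is bijective.}
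\end{equation}
For a subspace $J\subset S_m$ of dimension $\dim I_m$, define
\[
\Theta_m(J)=\det\bigl(\Sigma\otimes J\longrightarrow(\Sigma\otimes S_m)/(E\otimes P)_m\bigr).
\]
This is a form of degree $s$ in the Pl\"ucker coordinates of $J$. By \eqref{E:free}, the function $\Theta_m(h_m(g))$ is a unit on $\{\Delta_c\ne0\}$. Since $\Delta_c$ is irreducible, a comparison of degrees gives
\begin{equation}\label{E:theta}
\Theta_m(h_m(g))=\mathrm{const}\cdot\Delta_c(g)^{s\kappa_m/\delta_c},
\end{equation}
with a non-zero constant. Now replace $g$ by $\gamma\lambda(t)g$ with $\gamma$ general. The left side has valuation at least $s\,w_\lambda(I_m)=s\kappa_m\theta_m$. The right side has valuation $s\kappa_m\theta_\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{P:complement}}
The case $c=1$ is clear, so let $c\geq 2$. The sum of the monomials $x^a$ with $|a|=m$ and all $a_i\le e$ is a symmetric polynomial. By Weyl's character formula, its product with the character of $\Sigma$ is the character of $E_m$. Hence $\dim E_m=s\dim A_m$.

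It therefore suffices to show that, for $m=k+d$ with $k\ge0$, the projection
\begin{equation}\label{E:surj}
W\otimes\Sigma\otimes\Sym^kU\longrightarrow Q_m
\end{equation}
is surjective. Here $W\subset\Sym^dU$ is the span of the regular sequence.

On $\proj\Sym U$ consider the sequence $0\to\mathcal N\to U\otimes\cO\to\cO(1)\to0$. By the branching rule, it induces an equivariant filtration of $\Sigma\otimes\cO$ whose graded pieces are sums of the bundles
\[
\mathcal G_{a'}=\cO(\mu_1-|a'|)\otimes\bS_{(\mu_2+a_2,\dots,\mu_c+a_c)}\mathcal N,\qquad a'=(a_2,\dots,a_c)\in\{0,\dots,e\}^{c-1}.
\]
Each occurs once. The pieces with $|a'|>k$ form a subbundle $\cK$. The quotient $\cF=(\Sigma\otimes\cO)/\cK$ has the pieces with $|a'|\le k$.

Bott's theorem \cite[\S4.1]{weyman} computes the cohomology of $\mathcal G_{a'}(p)$ as follows. Put $a_1=p-|a'|$ and
\[
b_i=\mu_i+a_i+(c-i)=d(c-i)+a_i\qquad(1\le i\le c).
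\]
If two of the $b_i$ coincide, all cohomology vanishes. Otherwise it lives in the single degree $\#\{i\mid b_i>b_1\}$. It is then an irreducible representation, which determines and is determined by the set $\{b_1,\dots,b_c\}$. In degree $0$ this representation is $\bS_{\mu+a}U$. Note that for $i\ge2$ the number $b_i$ lies in the interval $\mathcal I_i=[d(c-i),d(c-i+1))$.

All pieces of $\cF(m)$ have $a_1\ge d$, so they have only $H^0$, and $H^0(\cF(m))\simeq Q_m$ as representations. The constituents of $H^0(\cK(m))$ have $a_1<d$. Thus the map $\Sigma\otimes\Sym^mU\to H^0(\cF(m))$ is identified with the projection onto $Q_m$. In the same way, $\Sigma\otimes\Sym^kU\to H^0(\cF(k))$ is bijective. So \eqref{E:surj} is the multiplication map
\[
W\otimes H^0(\cF(k))\longrightarrow H^0(\cF(k+d)).
\]
The Koszul complex of $W$ is exact on $\proj\Sym U$. Hence this map is surjective provided that
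\begin{equation}\label{E:vanishing}
H^q(\cF(k-qd))=0\qquad\text{for }1\le q\le c-1.
\end{equation}

Suppose an irreducible representation $L$ occurs in this group. Then $L=H^q(\mathcal G_{a'}(k-qd))$ for some $a'$ with $|a'|\le k$. Here $a_1\ge-qd$, so $b_1\ge d(c-q-1)$. Also $b_1<b_{q+1}$, because the cohomological degree is $q$. Thus $b_1$ and $b_{q+1}$ both lie in $\mathcal I_{q+1}$.

It follows that $L$ occurs in the cohomology of exactly one other piece of $\Sigma\otimes\cO(k-qd)$, namely the one obtained by exchanging $b_1$ and $b_{q+1}$. That piece has its cohomology in degree $q-1$. It has a smaller $|a'|$, so it also belongs to $\cF$. Consequently $L$ does not occur in $H^*(\cK(k-qd))$, and it has multiplicity zero in the Euler characteristic of $\Sigma\otimes\cO(k-qd)$. The last bundle has cohomology in at most one degree, so $L$ does not occur in its cohomology either. The long exact sequence now shows that $L$ does not occur in $H^*(\cF(k-qd))$. This contradiction proves \eqref{E:vanishing}. \qed

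\section{Stability of smooth complete intersections}\label{S:smooth}

Throughout this section $c<n$. We compare the valuations of the Chow form and the discriminant along an arbitrary degeneration.

Let $g$ be a $c$-tuple of degree $d$ forms over $R$ that are linearly independent modulo $t$ and satisfy $\Delta_n(g)\ne0$. By Bertini's theorem, $\Delta_j(\gamma g)$ is a non-zero polynomial in $\gamma$. Let $v_j$ be the least value of $v(\Delta_j(\gamma g))$ for $\gamma\in\GL(n,\CC)$. It is attained on a dense open set. We call the coordinates \emph{general} if $g$ has been replaced by $\gamma g$ with $\gamma$ in a suitable dense open set. In general coordinates, $v(\Delta_j(g))=v_j$ for all $j$.

\begin{prop}\label{P:disc}
We have $v_n\ge(\delta_n+2)\,v_c/\delta_c$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:weights}(2)]
Apply the proposition to the forms $g(t)$ of Section \ref{S:applications}. By \eqref{E:normalized}, it says that $-\delta_n\theta_d\ge(\delta_n+2)(\theta_\infty-\theta_d)$, which is the assertion.
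\end{proof}

Set
\[
\theta=v_c/\delta_c\ge0,\qquad\sigma_j=v_j-\delta_j\theta,
\]
so that $\sigma_c=0$. The proposition rests on two lemmas.

\begin{lemma}\label{L:points}
We have $\sigma_{c+1}\ge2\theta$.
\end{lemma}

\begin{lemma}\label{L:step}
For $c+2\le j\le n$, we have
\[
\frac{\sigma_j+\sigma_{j-1}}{\delta_{j-1}}\ \ge\ \frac{\sigma_{j-1}+\sigma_{j-2}}{\delta_{j-2}}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P:disc}]
The ratio $\delta_{j-1}/\delta_{j-2}=e(j-1)/(j-1-c)$ is at least $1$, and it is at least $2$ when $j=c+2$. So the lemmas give $\sigma_{c+2}\ge\sigma_{c+1}\ge0$. By induction they then give $\sigma_j\ge\sigma_{j-2}\geq 0$ for $j\ge c+3$. Hence $\sigma_n\ge\sigma_{c+1}\ge2\theta$.
\end{proof}

\subsection{Proof of Lemma \ref{L:points}}
Take general coordinates and set $x_{c+2}=\dots=x_n=0$. The forms stay independent modulo $t$. Indeed, their reductions are independent on some set of $c$ points, and hence on a general $\bP^c$. So we may assume that $n=c+1$.

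For any $c$-tuple $g$ with $\Delta_c(g)\ne0$, the algebra $C=B/(x_{c+1}-1)$ has dimension $d^c$. By \eqref{E:free}, the map $E\to\Sigma\otimes C$ is bijective. A fixed non-degenerate bilinear form on $\Sigma$ and the trace form of $C$ thus give a bilinear form on $E$. Let $\Gamma(g)$ be its Gram determinant in a fixed homogeneous basis of $E$.

The function $\Gamma$ is regular on $\{\Delta_c\ne0\}$, and it vanishes there exactly where $\Delta_{c+1}$ does. So $\Gamma=\mathrm{const}\cdot\Delta_{c+1}^\alpha\Delta_c^\beta$. Scaling $g$ does not change $\Gamma$, whence $\alpha\delta_{c+1}+\beta\delta_c=0$. The substitution $x_{c+1}\mapsto ux_{c+1}$ in $g$ multiplies the points of $\operatorname{Spec}C$ by $u$. It therefore multiplies $\Gamma$ by $u$ raised to the power
\[
2\sum_kk\dim E_k=s\,ce\,d^c=s\,\omega_{c+1}.
\]
Hence $\alpha=s$. For our tuple $g$ over $R$, this gives $v(\Gamma(g))=s\,\sigma_{c+1}$.

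In general coordinates, $x_{c+1}$ has no zero on the closure of $X$ in $\bP^c_R$. So $x_1,\dots,x_c$ generate an $R$-subalgebra $C^\circ\subset C$ that is finite over $R$. The trace form is integral on $C^\circ$, and therefore
\[
v(\Gamma(g))\ge2\length\bigl((\Sigma\otimes C^\circ)/(E\otimes R)\bigr).
\]

Let $N=R[x_1,\dots,x_c]_{\le d}/\langle g_1,\dots,g_c\rangle$, where we have put $x_{c+1}=1$. This module is free over $R$, because the $g_l$ are independent modulo $t$. It embeds in $C^\circ$, because $x_{c+1}$ is a non-zero-divisor on $B$. By \eqref{E:theta} with $m=d$, the submodule $E_{\le d}\otimes R\subset\Sigma\otimes N$ has colength $sv_c/\delta_c=s\theta$. Moreover, $\Sigma\otimes N$ lies in $E_{\le d}\otimes K$, so its intersection with $E\otimes R$ is $E_{\le d}\otimes R$. Hence the length displayed above is at least $s\theta$. We conclude that $s\,\sigma_{c+1}\ge2s\theta$. \qed

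\subsection{The Koszul determinant of the Gauss map}
Put $p=n-1$ and $r=n-1-c=\dim X$. For any $c$-tuple $g$ with $\Delta_c(g)\ne0$, let
\[
T=\bigoplus_kT_k,\qquad T_k=B_{ek}\otimes\CC[y_1,\dots,y_c]_k,\qquad \xi_i=\sum_ly_l\frac{\partial g_l}{\partial x_i}\in T_1.
\]
Then $\proj T=X\times\bP^{c-1}$ has dimension $p-1$, and $\sum_i x_i\xi_i=0$ by Euler's formula. So at a common zero of $\xi_1,\dots,\xi_p$ we have $\xi_n=0$ or $x_n=0$. The first alternative forces $\Delta_n(g)=0$, and the second forces $\Delta_{n-1}(g)=0$.

Consequently, over the open set $\{\Delta_c\Delta_{n-1}\Delta_n\ne0\}$, the Koszul complex
\[
0\to T_{k-p}\to\dots\to T_{k-1}^{\oplus p}\to T_k\to0
\]
of $\xi_1,\dots,\xi_p$ is exact for all $k\gg0$.

Choose a homogeneous basis of $B$ over $P$. Its products with the monomials in $P$ and in $y$ give a \emph{standard basis} of each $T_k$. Let $\Phi_n(g)$ be the determinant of the Koszul complex in these bases \cite[Appendix A]{GKZ}. We normalize it so that it is the determinant of multiplication by $\xi_1$ when $p=1$. For a complex defined over $R$ in the given bases, $v(\Phi_n)$ is then the alternating sum of the lengths of the homology modules, starting with $+H_0$.

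Changing the $P$-basis of $B$ changes the volume element of $T_k$ by a product of constants, whose exponents are polynomials in $k$ of degree $r+c-1<p$. Their $p^{th}$ differences vanish, so $\Phi_n$ is unaffected. Hence $\Phi_n$ is a well-defined unit on $\{\Delta_c\Delta_{n-1}\Delta_n\ne0\}$.

\begin{lemma}\label{L:phi}
For $k\gg0$, we have $\Phi_n=\mathrm{const}\cdot\Delta_n\Delta_{n-1}\Delta_c^{-\omega_n/\omega_c}$. Multiplying one of $\xi_1,\dots,\xi_p$ by a scalar $u$ multiplies the determinant by $u^{\omega_{n-1}}$.
\end{lemma}

\begin{proof}
The exponent in the second assertion is the $(p-1)^{st}$ difference of
\[
\dim T_k\sim d^c\,\frac{(ek)^r}{r!}\,\frac{k^{c-1}}{(c-1)!},
\]
which is $d^ce^r\binom{p-1}{c-1}=\omega_{n-1}$.

Let $f^u=f(u_1x_1,\dots,u_nx_n)$. The map $f\mapsto f^u$ carries the Koszul complex of $u_1\xi_1,\dots,u_p\xi_p$ for $g$ to the Koszul complex for $g^u$. It takes a $P$-basis to a $P$-basis, and it rescales the monomials of $P$. For $i>c$, the total exponent of $x_i$ in the monomials of $P$ that occur in the standard basis of $T_k$ is a polynomial in $k$ with leading term
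\[
d^c\,\frac{(ek)^{r+1}}{(r+1)!}\,\frac{k^{c-1}}{(c-1)!}.
\]
Its $p^{th}$ difference is $d^ce^{r+1}\binom p{c-1}=\omega_n$. Therefore
\[
\Phi_n(g^u)=(u_1\cdots u_{n-1})^{\omega_{n-1}}(u_{c+1}\cdots u_n)^{\omega_n}\Phi_n(g).
\]
Being a unit, $\Phi_n$ is a constant times a Laurent monomial in $\Delta_c,\Delta_{n-1},\Delta_n$. The polynomial $\Delta_j$ has the character $(u_1\cdots u_j)^{\omega_j}$. These characters are independent for distinct $j$, so they determine the monomial.
\end{proof}

Return to our tuple $g$ over $R$, in general coordinates, and let $\Phi_j$ be the same determinant for its restriction to $x_1,\dots,x_j$. Lemma \ref{L:phi} and the identities following \eqref{E:degrees} give
\begin{equation}\label{E:vphi}
v(\Phi_j)=\sigma_j+\sigma_{j-1}+d\,\delta_{j-1}\theta.
\end{equation}

\subsection{Proof of Lemma \ref{L:step}}
After restricting to general coordinates, we may assume that $j=n$, so that $r\ge1$. By \eqref{E:vphi}, we have to prove that
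\begin{equation}\label{E:goal}
v(\Phi_n)\ge\frac{\delta_{n-1}}{\delta_{n-2}}\,v(\Phi_{n-1})=\frac{ep}{r}\,v(\Phi_{n-1}).
\end{equation}
We will realize both valuations as leading coefficients of colengths, and compare the colengths by the next lemma. Recall that $\dim Z=r+1$.

\begin{lemma}\label{L:green}
Let $F=\bigoplus_\alpha P_{N_\alpha}$ be a finite direct sum with all $N_\alpha\ge N\geq 1$, and let $G\subset F$ be a $\CC$-subspace. For a general $z\in Z$,
\[
\dim F\Big/\Bigl(G+\bigoplus_\alpha zP_{N_\alpha-1}\Bigr)\le\frac r{N+r}\,\dim F/G.
\]
\end{lemma}

\begin{proof}
Filtering by the summands reduces us to the case $F=P_N$. There $\dim(P/zP)_N=\frac r{N+r}\dim P_N$. Let $f(G)$ be the dimension of the image of $G$ in $(P/zP)_N$ for general $z$, minus $\frac r{N+r}\dim G$. We need to show that $f\ge0$.

We have $f(G+G')+f(G\cap G')\le f(G)+f(G')$. So the subspaces minimizing $f$ are closed under sums, and there is a largest one. It is $\GL(Z)$-invariant, hence equal to $0$ or $P_N$. On both of these, $f$ vanishes.
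\end{proof}

\emph{Step 1: Lattices.} Fix a homogeneous basis of $B$ over $P\otimes K$. Let $L_k\subset T_k$ be the $R$-span of the standard basis, and put $L=\bigoplus_k L_k$. For $a\gg0$, the elements $\eta_i=t^a\xi_i$, $1\le i\le n$, map $L$ into itself.

By Lemma \ref{L:phi}, using $\eta$ in place of $\xi$ adds $a(j-1)\omega_{j-1}=acd\,\delta_{j-1}$ to $v(\Phi_j)$, for $j=n-1,n$. This does not affect \eqref{E:goal}. From now on, $\Phi_n$ and $\Phi_{n-1}$ are computed with $\eta$.

The algebra $T$ is finite over $K[\eta_1,\dots,\eta_n]$. So there is a finitely generated graded $R[\eta_1,\dots,\eta_n]$-submodule $M\subset L$ with $M\otimes K=T$. Let $T'$ be the algebra $T$ formed with $B/x_nB$ in place of $B$. Let $L'$ and $M'$ be the images of $L$ and $M$ in $T'$. Then $L'$ is spanned by a standard basis of $T'$. Put
\[
\ell_k=\length(L_k/M_k),\qquad\ell'_k=\length(L'_k/M'_k).
\]

\emph{Step 2: Choice of coordinates.} Let $\mathcal Y\subset\bP^{n-1}_R\times\bP^{n-1}_R$ be the closure of the image of $X\times\bP^{c-1}$ under $(x,\xi)$. It lies in the flag variety $\{\sum x_i\xi_i=0\}$, which is homogeneous of dimension $2n-3$. The special fiber of $\mathcal Y$ has dimension at most $n-2$. The subvariety
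\[
\Lambda=\{x_n=\xi_1=\dots=\xi_{n-2}=0\}
\]
of the flag variety has dimension $n-2$, and it contains $\{\xi_1=\dots=\xi_{n-1}=0\}$. By a dimension count, in general coordinates $\Lambda$ misses the special fiber of $\mathcal Y$, and hence all of $\mathcal Y$.

Now replace $x_{c+1},\dots,x_n$ by a very general basis of $Z$. The coordinates remain general, while $L$ and $M$ are unchanged. For each $k\gg0$, the space $L_k/M_k$ is a quotient of a finite sum of spaces $P_{N_\alpha}$ with $N_\alpha\ge ek-ce$. We may thus assume that Lemma \ref{L:green} holds with $z=x_n$ for all these $k$ at once:
\begin{equation}\label{E:restrict}
\ell'_k\le\frac{r}{ek-ce+r}\,\ell_k\qquad(k\gg0).
\end{equation}

\emph{Step 3: Asymptotics.} The module $M$ has no $R$-torsion. So its support in $\proj R[\eta_1,\dots,\eta_n]$ is the closure of the support of $T$, which is the second projection of $\mathcal Y$. By Step 2, this support misses $\{\eta_1=\dots=\eta_p=0\}$. Hence $M$ is finite over $R[\eta_1,\dots,\eta_p]$, and the Koszul complex of $\eta_1,\dots,\eta_p$ on $M$ is exact in large degrees.

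In large degrees, the Koszul complexes on $L$ and on $L/M$ therefore have the same Euler characteristic. The first is $v(\Phi_n)$. The second is the $p^{th}$ difference of $\ell_k$. Thus
\[
\ell_k=v(\Phi_n)\,\frac{k^p}{p!}+O(k^{p-1}).
\]
Similarly, $M'$ has no $R$-torsion, and its support lies in the second projection of $\mathcal Y\cap\{x_n=0\}$. This misses $\{\eta_1=\dots=\eta_{p-1}=0\}$ by Step 2. The same argument gives
\[
\ell'_k=v(\Phi_{n-1})\,\frac{k^{p-1}}{(p-1)!}+O(k^{p-2}).
\]
Substituting into \eqref{E:restrict} and letting $k\to\infty$ yields \eqref{E:goal}. \qed

\section{Polystability of Artinian Hilbert points}\label{S:artin}

In this section $c=n$, and we prove Theorem \ref{T:weights}(3). The algebra $A=S/I$ is Gorenstein with socle in degree $\nu=ne$. Let $\lambda$ act on $x_1,\dots,x_n$ with weights $\lambda_1\le\dots\le\lambda_n$. Choose a general basis $g_1,\dots,g_n$ of $W$. Since $W$ has no base points, $g_1,\dots,g_i,x_{i+1},\dots,x_n$ is a system of parameters for every $i$.

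\subsection{Matrix roots}
There exist commuting square matrices $Y_1,\dots,Y_n$ of linear forms such that $Y_i^d=g_i\cdot\mathrm{Id}$. To construct them, write $g_i=\sum_l\ell_l^d$ with the $\ell_l$ linear. Let $\zeta$ be a primitive $d^{th}$ root of unity, and take matrices $\tau_l$ with $\tau_l^d=1$ and $\tau_l\tau_{l'}=\zeta\tau_{l'}\tau_l$ for $l<l'$. Then $(\sum_l\ell_l\tau_l)^d=g_i\cdot\mathrm{Id}$. Let these $n$ roots act on the separate factors of a tensor product $M_0$.

The $Y_i$ make $M=S\otimes M_0$ a graded Cohen--Macaulay module of dimension $n$ over $S[Y_1,\dots,Y_n]$. The sequence $Y_1,\dots,Y_i,x_{i+1},\dots,x_n$ is a system of parameters on $M$, and hence a regular sequence. By the Hilbert series, the quotient of $M$ by this sequence is concentrated in degree $0$. This has two consequences. First,
\begin{equation}\label{E:exchange}
Y_iM_0\subset\sum_{l<i}Y_lM_0+\sum_{l\ge i}x_lM_0.
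\end{equation}
Second, $M$ is freely generated by $M_0$ over $\CC[Y_1,\dots,Y_n]$, so that
\[
\overline M:=A\otimes M_0=\bigoplus_{a\in\{0,\dots,e\}^n}Y^aM_0.
\]
For $q\in\ZZ$, let $\overline M_j^{\,\le q}$ be the sum of the $Y^aM_0$ with $|a|=j$ and $\lambda\cdot a\le q$.

\begin{lemma}\label{L:propagate}
Let $G_j^q\subset A_j$ and $G_{j+1}^q\subset A_{j+1}$, for $q\in\ZZ$, be subspaces such that $x_lG_j^{q-\lambda_i}\subset G_{j+1}^q$ whenever $l\ge i$. If
\[
G_j^qM_0+\overline M_j^{\,\le q}=\overline M_j\quad\text{for all $q$},
\]
then the same holds with $j+1$ in place of $j$.
\end{lemma}

\begin{proof}
Fix $q$ and put $D=G_{j+1}^qM_0+\overline M_{j+1}^{\,\le q}$. We show by induction on $i$ that $Y_i\overline M_j\subset D$. Write
\[
\overline M_j=G_j^{q-\lambda_i}M_0+\overline M_j^{\,\le q-\lambda_i}.
\]
The operator $Y_i$ maps the second summand into $\overline M_{j+1}^{\,\le q}$. By \eqref{E:exchange}, it maps the first summand into
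\[
\sum_{l<i}Y_l\overline M_j+\sum_{l\ge i}x_lG_j^{q-\lambda_i}M_0\subset D.
\]
Since $\overline M_{j+1}=\sum_iY_i\overline M_j$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T:weights}(3)}
Let $F_m^q\subset A_m$ be the span of the monomials of weight greater than $q$. We have $F_0^qM_0+\overline M_0^{\,\le q}=\overline M_0$ for all $q$. So Lemma \ref{L:propagate} gives
\begin{equation}\label{E:span}
F_m^qM_0+\overline M_m^{\,\le q}=\overline M_m\qquad\text{for all $m$ and $q$.}
\end{equation}

The weights of all monomials of degree $m$ add up to zero. Hence $-w_\lambda(I_m)$ is the total weight of the filtration $F_m^\bullet$ on $A_m$. By symmetry, the exponents $a\in\{0,\dots,e\}^n$ with $|a|=m$ also have total weight zero, and there are $\dim A_m$ of them. Counting only such exponents, we get
\[
-w_\lambda(I_m)=\sum_q\bigl(\dim F_m^q-\#\{a\mid\lambda\cdot a>q\}\bigr).
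\]
By \eqref{E:span}, this can be rewritten as
\begin{equation}\label{E:defect}
-w_\lambda(I_m)\cdot\dim M_0=\sum_q\dim\bigl(F_m^qM_0\cap\overline M_m^{\,\le q}\bigr).
\end{equation}

Now carry out the same construction with the transposed matrices, to obtain $\overline N=A\otimes N_0$ with $N_0=M_0^\vee$. Multiplication into $A_\nu\simeq\CC$ gives a perfect pairing between $\overline M_m$ and $\overline N_j$, where $j=\nu-m$. Under it, each $Y_i$ is adjoint to its transpose. So $Y^aM_0$ is orthogonal to $Y^bN_0$ unless $a+b=(e,\dots,e)$, and in that case $\lambda\cdot a=-\lambda\cdot b$. Hence the orthogonal complement of $\overline M_m^{\,\le-q-1}$ is $\overline N_j^{\,\le q}$.

Let $G_j^q\subset A_j$ be the orthogonal complement of $F_m^{-q-1}$. For $l\ge i$ we have $x_lF_{m-1}^{-q-1}\subset F_m^{-q-1+\lambda_i}$, and therefore $x_lG_j^{q-\lambda_i}\subset G_{j+1}^q$. Taking orthogonal complements in \eqref{E:defect}, we see that for $0\le m\le\nu$,
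\[
w_\lambda(I_m)=0\iff G_j^qN_0+\overline N_j^{\,\le q}=\overline N_j\quad\text{for all $q$.}
\]
By Lemma \ref{L:propagate}, applied to $\overline N$, the condition on the right passes from $j$ to $j+1$. Thus $w_\lambda(I_m)=0$ implies $w_\lambda(I_{m-1})=0$ for $1\le m\le\nu$. Descending to degree $d$ gives $\theta_d=0$. \qed

\end{document}
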